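# A short proof for dynamic correlation clustering with node insertions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalirrooyfard, Makarychev and Mitrović showed that a $(20+\varepsilon)$-approximate correlation clustering can be maintained in polylogarithmic amortized time under node insertions and random soft deletions. We give a short, self-contained proof using a pared-down version of their algorithm. The proof also improves the ratio to $6+\varepsilon$. The main observation is that clusters never need to be broken up, provided the cluster owned by each fixed node has expected size at most about 1.

## 1. Introduction

**The problem.** A clustering $\mathcal C$ of a graph is a partition of its nodes. Let $\mathrm{cut}(\mathcal C)$ count the edges between clusters, and let $\mathrm{non}(\mathcal C)$ count the non-edges inside clusters. Their sum is $\mathrm{cost}(\mathcal C)$, and $\mathrm{OPT}$ is the minimum cost.

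Write $N[x]$ for the closed neighborhood of $x$ and $d(x)$ for its degree. If $x$ lies in cluster $C$, then $e(x)=|N[x]\,\triangle\, C|$ counts the mistakes at $x$. Thus $\sum_x e(x)=2\,\mathrm{cost}(\mathcal C)$.

**The model** is that of [6]. The graph starts empty and is stored in a database. At unit cost, the algorithm can ask for a degree, for a uniformly random neighbor, or whether two nodes are adjacent [2]. An update is one of the following:

- the insertion of a node together with its edges;
- the *soft deletion* of a uniformly random live node. This node stays in the database, and keeps receiving edges from new nodes, until the algorithm purges it.

The underlying graph, the insertion order and the times of the deletions are fixed in advance. The algorithm must maintain a clustering of the live nodes.

**The reference clustering** $\mathcal R$ is a variant of Pivot [1] due to Behnezhad, Charikar, Ma and Tan [3]. Give the nodes independent uniform ranks $\pi(x)\in[0,1]$, and let $m(x)$ be the node of least rank in $N[x]$. Call $v$ a *local minimum* if $m(v)=v$. Each local minimum $v$ forms the cluster $R_v=\{x:m(x)=v\}$, and all remaining nodes are singletons. Put $\mathrm{REF}=\mathbb E\,\mathrm{cost}(\mathcal R)$. It is shown in [3] that $\mathrm{REF}\le5\,\mathrm{OPT}$.

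**Previous results.** Cohen-Addad, Lattanzi, Maggiori and Parotsidis [5] obtained an unspecified constant ratio in polylogarithmic amortized time, for insertions and random deletions. Braverman et al. [4] recently obtained an $O(1)$ ratio even for worst-case deletions. Both papers rely on sparse–dense decompositions, and both allow stronger deletions than we consider.

The best explicit ratio I know of is due to Dalirrooyfard, Makarychev and Mitrović [6, Theorems 2.1 and 2.2, Section 4]. Their algorithm Sparse-Pivot has expected cost at most $4(1+O(\varepsilon))\mathrm{REF}$, which gives ratio $20+O(\varepsilon)$. Its amortized time over $T$ updates is $\mathrm{poly}(\log T,1/\varepsilon)$ with high probability. We prove these guarantees in the same model, with smaller constants.

**Theorem.** *For every $\varepsilon\in(0,1]$ there is an algorithm with the following properties.*

**(a)** *At any fixed time, let $G$ be the graph of live nodes. The maintained clustering has expected cost at most $(3+\varepsilon)\,\mathbb E\,\mathrm{REF}(G)$.*

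**(b)** *Its expected cost is also at most $(6+\varepsilon)\,\mathbb E\,\mathrm{OPT}(G)$.*

**(c)** *For any constant $c$, the amortized time over the first $T\ge2$ updates is $O(\varepsilon^{-3}\log^3(T/\varepsilon))$ with probability at least $1-T^{-c}$.*

The graph $G$ is random only because the deletions are. As in [6], drawing or comparing ranks takes unit time.

**What is new.** Sparse-Pivot splits each tentative cluster at a degree threshold, which it chooses using dynamically maintained cost estimates. Its analysis distinguishes light, heavy, poor, lost and good nodes, and several kinds of clusters.

Our theorem is proved for a simpler algorithm, with no splitting, thresholds or estimates. One invariant (Lemma 1) bounds the non-edges inside clusters, and one peeling argument (Lemma 3) bounds the cut edges. The proof uses no cited result and no concentration inequality beyond Markov's.

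Several ideas come from [6]: copying the pivots of random neighbors, letting a pivot rescan its neighborhood, giving up on badly attached nodes in the analysis, and ignoring deletions between rebuilds because each mistake has only a few witnesses. Letting a new node wake up random neighbors appears in [5].

## 2. The algorithm for insertions

In Sections 2 and 3, we start from an arbitrary graph, allow only insertions, and know an upper bound $n\ge2$ on the number of nodes. Set

$$\delta=\varepsilon/100,\qquad k=\lceil(2/\delta)\ln(2n^2/\delta)\rceil,\qquad \ell=\lceil 2k/\delta\rceil .$$

Each node $x$ stores a pointer $p(x)\in N[x]\cup\{\bot\}$, and we set $\pi(\bot)=\infty$. We keep the sets $B_v=\{x:p(x)=v\}\subseteq N[v]$ as doubly linked lists. The maintained clustering $\mathcal A$ consists of the nonempty sets $B_v$, together with a singleton for each node pointing to $\bot$. We do not require $v\in B_v$.

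> **Offer $v$ to $x$.** If $x\in N[v]$ and $\pi(v)<\pi(p(x))$, set $p(x)=v$.
>
> **Test $v$.** Draw random neighbors of $v$ until one has smaller rank than $v$, or all $d(v)$ neighbors have been seen. If one has smaller rank, reset the pointers of all nodes in $B_v$ to $\bot$. Otherwise $v$ is a local minimum: offer $v$ to every node of $N[v]$.
>
> **Start.** Give every node a fresh rank and the pointer $\bot$. Then test every node.
>
> **Insert $u$.** Give $u$ a fresh rank and the pointer $\bot$.
> 1. Draw $k$ random neighbors $w$ of $u$. For each with $p(w)\ne\bot$, offer $p(w)$ to $u$.
> 2. Test $u$. Then draw $\ell$ more random neighbors of $u$ and test each of them.

All draws are independent, and they are skipped for isolated nodes. Note that *which nodes are tested, and when, is independent of the ranks*.

## 3. Analysis for insertions

### Non-edges inside clusters

**Lemma 1.** *After every Start or Insert operation, $\mathbb E|B_v|\le1+\delta$ for every node $v$.*

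*Proof.* We use induction on the number of operations. Suppose $v$ is tested during the current operation. Then $B_v\subseteq N[v]$ ends up empty unless $v$ is a local minimum, which has probability $1/|N[v]|$. So $\mathbb E|B_v|\le1$ conditional on $v$ being tested. This covers Start and the insertion of $v$ itself. Inserting a non-neighbor of $v$ cannot enlarge $B_v$.

Now insert a neighbor $u$ of $v$, of degree $d$. In step 1, $u$ can join $B_v$ only if a draw lands in $B_v$. Given the past, this has probability at most $k|B_v|/d$. So after step 1,

$$\mathbb E|B_v|\le(1+\delta)(1+k/d)\le1+\delta(1+\ell/d).$$

Independently, step 2 misses $v$ with probability $q=(1-1/d)^\ell\le1/(1+\ell/d)$, and in that case $B_v$ grows no further. Hence after step 2,

$$\mathbb E|B_v|\le(1-q)+q\bigl(1+\delta(1+\ell/d)\bigr)\le1+\delta.\qquad\blacksquare$$

**Lemma 2.** *Fix a graph and a clustering $\mathcal C$ of it. Let $S_v\subseteq N[v]$ be random pairwise disjoint sets, one for each node $v$, with $\mathbb E|S_v|\le b$. Then the expected number of non-edges inside these sets is at most $\mathrm{non}(\mathcal C)+2b\,\mathrm{cut}(\mathcal C)$.*

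*Proof.* Let $C(v)$ be the cluster of $v$ in $\mathcal C$, and let $\mathrm{out}(v)$ count the neighbors of $v$ outside $C(v)$. Consider a non-edge inside $S_v$. If both ends lie in $C(v)$, it is counted by $\mathrm{non}(\mathcal C)$. Otherwise one end is a neighbor of $v$ outside $C(v)$, and $S_v$ contains at most $\mathrm{out}(v)|S_v|$ such pairs.

By disjointness, the total is at most $\mathrm{non}(\mathcal C)+\sum_v\mathrm{out}(v)|S_v|$. Take expectations and use $\sum_v\mathrm{out}(v)=2\,\mathrm{cut}(\mathcal C)$. $\blacksquare$

### Cut edges

**Lemma 3.** *Fix a time and all the ranks, and let $\mathcal R$ be the reference clustering of the current graph for these ranks. Then, over the random draws,*

$$\mathbb E\,\mathrm{cut}(\mathcal A)\le\mathrm{cut}(\mathcal R)+4\delta\,\mathrm{cost}(\mathcal R).$$

*Proof.* If $\mathrm{cost}(\mathcal R)=0$, then the current graph and all earlier ones are disjoint unions of cliques. By induction, every node points to the minimum of its clique: a new node copies this pointer in step 1, and takes over the clique in step 2 if it is the new minimum. So $\mathcal A=\mathcal R$. From now on assume $\mathrm{cost}(\mathcal R)\ge1$.

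*Peeling.* For a node $x$ in cluster $R\in\mathcal R$, put

$$s(x)=|N[x]\cup R|-1=d_R(x)+e(x),$$

where $d_R(x)$ counts its neighbors in $R$ and $e(x)$ counts its mistakes in $\mathcal R$. As long as some remaining node $x$ has at most $\delta s(x)$ remaining neighbors in its own cluster, discard it. Call the nodes left at the end *kept*.

Let $F$ be the set of edges inside clusters of $\mathcal R$ that have a discarded end. Counting each such edge when its first end is discarded gives

$$|F|\le\delta\sum_{x\text{ discarded}}\bigl(d_R(x)+e(x)\bigr)\le\delta\bigl(2|F|+2\,\mathrm{cost}(\mathcal R)\bigr).$$

Hence $|F|\le3\delta\,\mathrm{cost}(\mathcal R)$.

*Claim: a kept node $x\in R_v$ has $p(x)\ne v$ with probability at most $\delta/n^2$.*

The node $v$ has been a local minimum ever since it arrived, so it has passed all its tests. Also, no node of $R_v$ can have received a better offer than $v$. Thus a node of $R_v$ that is offered $v$ points to $v$ from then on.

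Let $Y$ be the set of kept neighbors of $x$ in $R_v$, so $|Y|>\delta s(x)$. Each $y\in Y$ is kept, so $\delta d(y)<|R_v|-1\le s(x)$. Therefore

$$d(x)<|Y|/\delta,\qquad d(y)<|Y|/\delta^2\quad\text{for all }y\in Y.\tag{1}$$

Degrees at earlier times were no larger. Say that the nodes present at Start arrive at time 0. Let $t$ be a median arrival time of $Y$: at least half of $Y$ arrives at times $\le t$, and at least half at times $\ge t$.

First, $v$ is very likely to be tested at some time $\ge t$. This is certain if $v$ arrives at a time $\ge t$. Otherwise, the later half of $Y$ consists of neighbors of $v$ inserted after $v$. Together they make at least $\ell|Y|/2$ draws in step 2. By (1), each draw hits $v$ with probability at least $\delta^2/|Y|$. So all of them miss with probability at most $e^{-\ell\delta^2/2}\le e^{-k\delta}$.

If $x$ is present at such a test, it is offered $v$. Otherwise, condition on the history before $x$ arrives, which includes such a test. That test made the earlier half of $Y$ point to $v$. By (1), each draw of $x$ in step 1 hits this half with probability at least $\delta/2$. So $x$ is offered $v$ except with probability at most $e^{-k\delta/2}$. The total failure probability is at most $2e^{-k\delta/2}\le\delta/n^2$, which proves the claim.

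An edge cut by $\mathcal A$ but not by $\mathcal R$ either lies in $F$ or has a kept end $x\in R_v$ with $p(x)\ne v$. By the claim, the expected number of edges of the second kind is at most $\delta\le\delta\,\mathrm{cost}(\mathcal R)$. $\blacksquare$

Apply Lemma 2 to the sets $B_v$ and an optimal clustering, with $b=1+\delta$ from Lemma 1. Adding Lemma 3 gives the main inequality for insertions:

$$\mathbb E\,\mathrm{cost}(\mathcal A)\le(2+2\delta)\,\mathrm{OPT}+(1+4\delta)\,\mathrm{REF}\le(3+6\delta)\,\mathrm{REF}.$$

### Expected time

**Lemma 4.** *Start followed by at most $\delta n$ insertions takes expected time at most $W=O(n\delta^{-1}\log^2(n/\delta))$.*

*Proof.* Consider a test of a node of degree $d\ge1$. The number $j$ of its neighbors of smaller rank is uniform on $\{0,\dots,d\}$. If $j\ge1$, the test makes at most $d/j$ draws in expectation. If $j=0$, it makes $dH_d$ draws in expectation (coupon collecting, with $H_d=\sum_{i\le d}1/i$), followed by $d+1$ offers. Averaging over $j$ gives at most $2H_d+1=O(\log n)$ draws and offers.

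Each pointer reset is charged to the offer that set the pointer. So Start takes expected time $O(n\log n)$, and each insertion adds $O(k+\ell\log n)$. $\blacksquare$

## 4. Deletions and the high-probability time bound

### Phases

The full algorithm works in phases. At the beginning of a phase, purge all deleted nodes. Let $n_0$ nodes remain, set $n=2n_0+2$, and run Start. For the next $\lfloor\delta n_0\rfloor$ updates, run Insert on insertions and ignore deletions. The update after these is applied to the database and begins a new phase. The output is $\mathcal A$ restricted to the live nodes, which costs no more than $\mathcal A$.

Fix a time, and condition on the live nodes at the beginning of its phase. The stored graph $H$ is then fixed. The live graph is $G=H-D$, where $D$ is the set of nodes deleted since the purge. The set $D$ is independent of the ranks and draws of this phase. The $i$-th deletion since the purge chooses among at least $n_0-i+1$ nodes, so every node $x$ satisfies

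$$\Pr[x\notin D]\ge\prod_{i=1}^{\lfloor\delta n_0\rfloor}\Bigl(1-\frac1{n_0-i+1}\Bigr)\ge1-\delta .$$

Let $\mathcal C$ be an optimal clustering of $G$, chosen as a function of $G$ alone. Let $\mathcal R_H$ and $\mathcal R_G$ be the reference clusterings of the two graphs for the algorithm's ranks.

- **Non-edges.** For a non-edge $xy$ inside $B_v$, the nodes $x,y,v$ all survive with probability at least $1-3\delta$. Given $D$, apply Lemma 2 in $G$ to the sets $B_v\setminus D$ for $v\notin D$. By Lemma 1,
$$(1-3\delta)\,\mathbb E\,\mathrm{non}(\mathcal A)\le\mathbb E\bigl[\mathrm{non}(\mathcal C)+(2+2\delta)\,\mathrm{cut}(\mathcal C)\bigr].$$

- **Reference mistakes.** Distinct nodes $x,y$ share a cluster of $\mathcal R_H$ exactly when $m(x)=m(y)=m(m(x))$. If $x$, $y$ and these three nodes survive, then $\mathcal R_G$ treats the pair in the same way. Hence $(1-5\delta)\,\mathbb E\,\mathrm{cut}(\mathcal R_H)\le\mathbb E\,\mathrm{cut}(\mathcal R_G)$, and the same holds with cost in place of cut.

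Combining these bounds with Lemma 3 for $H$ gives

$$(1-5\delta)\,\mathbb E\,\mathrm{cost}(\mathcal A)\le M,\tag{2}$$

where

$$M=\mathbb E\bigl[\mathrm{cut}(\mathcal R_G)+4\delta\,\mathrm{cost}(\mathcal R_G)+\mathrm{non}(\mathcal C)+(2+2\delta)\,\mathrm{cut}(\mathcal C)\bigr].$$

### Restarts

A standard restart rule turns expected time into high-probability time. Call a Start together with the subsequent insertions of its phase an *attempt*. If an attempt uses more than $W/\delta$ steps, abandon it and run Start afresh on the current stored graph, without purging.

By Lemma 4 and Markov's inequality, each attempt is abandoned with probability at most $\delta$, given the past. So a phase has a $j$-th attempt with probability at most $\delta^{j-1}$.

*Proof of (a).* At our fixed time, the output comes from one of the attempts begun so far in the phase. Its cost is at most the sum, over these attempts, of the cost each would now have if it were never abandoned. The starting time of an attempt is independent of $D$ and of that attempt's own randomness. So (2) holds conditional on this starting time, with the same $M$. Therefore

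$$\mathbb E[\text{cost of the output}]\le\sum_{j\ge1}\delta^{j-1}\frac{M}{1-5\delta}\le\frac{M}{1-6\delta}.\tag{3}$$

Since $\mathcal C$ is optimal, $M\le(3+6\delta)\,\mathbb E\,\mathrm{REF}(G)$. Finally, $(3+6\delta)/(1-6\delta)\le3+\varepsilon$. Averaging over the live nodes at the beginning of the phase removes the conditioning. $\blacksquare$

*Proof of (c).* There are at most $T+1$ phases. By a union bound, with probability at least $1-T^{-c}$ each of them has $O(\log T)$ attempts. Each attempt takes $O(W/\delta)=O(n\delta^{-2}\log^2(T/\delta))$ steps.

A completed phase spans $\lfloor\delta n_0\rfloor+1\ge\delta n/4$ updates, and the last phase has $n\le2T+2$. So the values of $n$ sum to $O(T/\delta)$ over all phases. The total time is $O(T\delta^{-3}\log^3(T/\delta))$. $\blacksquare$

Parts (a) and (c), together with $\mathrm{REF}\le5\,\mathrm{OPT}$ from [3], already give the result of [6]. One more lemma removes this citation and gives the ratio $6+\varepsilon$.

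## 5. Comparison with the optimum

**Lemma 5.** *For any fixed graph and any clustering $\mathcal C$ of it,*

$$\mathbb E\,\mathrm{cut}(\mathcal R)\le4\,\mathrm{cut}(\mathcal C)+2\,\mathrm{non}(\mathcal C)\qquad\text{and}\qquad\mathbb E\,\mathrm{cost}(\mathcal R)\le6\,\mathrm{cost}(\mathcal C).$$

*Proof.* Let $z$ be the node of least rank in a cluster $C\in\mathcal C$. An edge inside $C$ can be cut by $\mathcal R$ for only two reasons.

1. *One of its ends $x$ has $m(x)\ne z$.* Then the node of least rank in $N[x]\cup C$ lies in $N[x]\,\triangle\,C$. This has probability at most $e(x)/|C|$, and it affects fewer than $|C|$ edges. Summed over all nodes $x$, the expected number of such edges is at most $2\,\mathrm{cost}(\mathcal C)$.

2. *The node $z$ has a neighbor of smaller rank, necessarily outside $C$.* For a fixed edge $ab$ with $a\in C$ and $b\notin C$, the probability that $a=z$ and $\pi(b)<\pi(a)$ is $1/(|C|(|C|+1))$. This event affects at most $|C|^2/2$ edges. So each of the two ends of an edge cut by $\mathcal C$ contributes at most $1/2$, for a total of at most $\mathrm{cut}(\mathcal C)$.

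Adding the $\mathrm{cut}(\mathcal C)$ edges between clusters proves the first bound.

For the second, put $R_v=\emptyset$ when $v$ is not a local minimum. Then $\mathbb E|R_v|\le1$, so Lemma 2 gives $\mathbb E\,\mathrm{non}(\mathcal R)\le\mathrm{non}(\mathcal C)+2\,\mathrm{cut}(\mathcal C)$. Add this to the first bound. $\blacksquare$

*Proof of (b).* Applying Lemma 5 to $G$, given $D$, yields

$$M\le\mathbb E\bigl[(6+2\delta)\,\mathrm{cut}(\mathcal C)+3\,\mathrm{non}(\mathcal C)+24\delta\,\mathrm{cost}(\mathcal C)\bigr]\le(6+26\delta)\,\mathbb E\,\mathrm{OPT}(G).$$

Now use (3) and $(6+26\delta)/(1-6\delta)\le6+\varepsilon$. $\blacksquare$
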